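\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title{Rigid Dualizing Complexes over Noetherian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\iso}{\xrightarrow{\simeq}}
\newcommand{\opn}{\operatorname}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}{\mathsf{D}_{\mathrm{f}}}
\newcommand{\Dbf}{\mathsf{D}^{\mathrm{b}}_{\mathrm{f}}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Spec}{\operatorname{Spec}}
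\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\en}{^{\mathrm{e}}}
\newcommand{\what}{\widehat}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\begin{abstract}
We determine which commutative noetherian algebras over a noetherian
ring $\K$ have a rigid dualizing complex. When $\K$ is regular and
finite dimensional, they are precisely the targets of flat
epimorphisms from finitely generated $\K$-algebras. This class is
strictly larger than that of the essentially finite type algebras,
and the existence, uniqueness and functoriality theorem of Yekutieli
and Zhang holds throughout it. In particular, a noetherian algebra $A$
over a field or over the integers has a rigid dualizing complex if
and only if the ring $A \otimes_{\K} A$ is noetherian.
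\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In Grothendieck's duality theory \cite{RD, Co} a dualizing complex is
determined only up to a shift and a twist by a line bundle. Van den
Bergh \cite{VdB} removed this ambiguity by asking that the complex be
isomorphic to its own square. Yekutieli and Zhang \cite{YZ3, YZ4}
built a duality theory for commutative rings on his idea. Their main
theorem \cite[Theorem 0.1]{YZ4} says that an essentially finite type
algebra over a finite dimensional regular ring has a unique rigid
dualizing complex, and that these complexes are compatible with
finite and with essentially smooth homomorphisms.

The foundations were later corrected in \cite{AILN}, \cite{Ye} and
\cite{OSY}. Avramov, Iyengar and Lipman \cite[Theorem 4]{AIL} allowed
a Gorenstein base ring, for algebras of finite flat dimension, and
Shaul \cite{Sh} treated DG rings. All these existence theorems assume
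that the algebra is essentially of finite type. Some finiteness is
certainly needed: there is no rigid dualizing complex over a rational
function field in countably many variables \cite[Example 3.13]{YZ1},
nor over a separable algebraic extension of countably infinite degree
\cite[Proposition 7.1]{YZ2}. Here we find the exact condition.

We begin with the definitions. All rings are commutative. Let $\K$ be
a noetherian ring, and let $A$ be any noetherian $\K$-algebra. The
square of a complex of $A$-modules $M$ is
\[ \Sq_{A/\K} M := \RHom_{A \Lot_{\K} A}(A, M \Lot_{\K} M) . \]
A {\em rigid dualizing complex} is a dualizing complex $R$ over $A$,
of finite flat dimension over $\K$, together with an isomorphism
$\rho : R \iso \Sq_{A/\K} R$. (The flat dimension condition is part
of the definition of rigidity in \cite{YZ4}. It is automatic when
$\K$ is regular and finite dimensional.)

A homomorphism $C \to A$ is an epimorphism if $A \otimes_C A = A$. We
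call $A$ {\em uniformly essentially finite type} over $\K$, or
{\em UEFT}, if there is a flat epimorphism $C \to A$ from a finitely
generated $\K$-algebra $C$. Every local ring of $A$ is then a local
ring of the single algebra $C$. Essentially finite type algebras are
UEFT. The converse fails, even Zariski locally (Example
\ref{exa.elliptic}). On the other hand, a noetherian algebra whose
local rings are all essentially of finite type need not be UEFT
(Example \ref{exa.blowup}).

Our main result is the following.

\begin{thm} \label{thm0.1}
Let $\K \to A$ be any homomorphism of noetherian rings. Then $A$ has a
rigid dualizing complex relative to $\K$ if and only if these two
conditions hold.
\begin{enumerate}
\item[(a)] $A$ is UEFT over $\K$.
\item[(b)] $A$ has finite Krull dimension and finite flat dimension
over $\K$, and $\K_{\fp}$ is Gorenstein for every $\fp$ in the image
of $\Spec A$.
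\end{enumerate}
The rigid dualizing complex is then unique up to a unique rigid
isomorphism.
\end{thm}

Sufficiency and uniqueness are Propositions \ref{prop.exist} and
\ref{prop.unique} below, and necessity is Theorem \ref{thm.global}.

For the base rings considered in \cite{YZ4}, condition (b) follows
from (a). We obtain the theorem of Yekutieli and Zhang on the largest
class of noetherian algebras for which it can hold. For a finite
homomorphism $f^* : A \to B$ write $f^{\flat} := \RHom_A(B, -)$. For
a formally smooth one write
$f^{\sharp} := \Omega^n_{B/A}[n] \otimes_A -$, where $n$ is the
locally constant rank of $\Omega^1_{B/A}$.

\begin{thm} \label{thm0.2}
Let $\K$ be a regular noetherian ring of finite Krull dimension, and
let $A$ be a noetherian $\K$-algebra.
\begin{enumerate}
\item $A$ has a rigid dualizing complex $(R_A, \rho_A)$ if and only if
$A$ is UEFT. It is unique up to a unique rigid isomorphism.
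\item If $f^* : A \to B$ is a finite homomorphism of UEFT algebras,
then $f^{\flat} R_A$ has an induced rigid structure, and there is a
unique rigid isomorphism $f^{\flat} R_A \iso R_B$.
\item If $f^* : A \to B$ is a formally smooth homomorphism of UEFT
algebras, then $f^{\sharp} R_A$ has an induced rigid structure, and
there is a unique rigid isomorphism $f^{\sharp} R_A \iso R_B$.
\item If $\Spec A$ is connected, then every nonzero rigid complex over
$A$ is dualizing. So such a complex exists only when $A$ is UEFT.
\end{enumerate}
\end{thm}

This is proved at the end of Section \ref{sec.global}. Over the usual
base rings the criterion has a very short form.

\begin{thm} \label{thm0.3}
Let $\K$ be an excellent regular ring of finite Krull dimension, for
instance a field or $\mathbb{Z}$. A noetherian $\K$-algebra $A$ has a
rigid dualizing complex if and only if $A \otimes_{\K} A$ is
noetherian.
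\end{thm}

This follows from Theorems \ref{thm0.2}(1) and \ref{thm.square}.

The sufficiency in Theorem \ref{thm0.1} is a short extension of the
arguments of \cite{YZ4} and \cite{AILN}. The substance of the paper
is the necessity, which has three steps. First, a transfinite
computation of Hochschild cohomology shows that the residue fields at
closed points are finitely generated. Second, the rigidifying
isomorphism yields a central class in $\HH^0(A \Lot_{\K} R)$. This
class descends a presentation of the completed local rings of $A$ to
a henselization, and it follows that the local rings are essentially
of finite type. Third, a failure of uniformity would produce a
nonzero $\varprojlim^1$ term, which rigidity forbids.

Bhatt, Blickle, Schwede and Tucker \cite{BBST} characterize a
canonical dualizing complex on every noetherian $F$-finite ring by
means of a {\em completed} tensor square. Theorem \ref{thm0.3} tells
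exactly when rigidity is available without such a completion.

\tableofcontents

\section{Review of the Squaring Operation}
\label{sec.review}

Throughout the paper $\K$ is a noetherian ring and $A$ is a
noetherian $\K$-algebra. Complexes are graded cohomologically, and
$\inf M$, $\sup M$ refer to the cohomology of $M$. The residue field
of a prime $\fq$ is $\kappa(\fq)$, and its preimage in a ring $C$ is
written $\fq \cap C$.

Let $A\en := A \Lot_{\K} A$. For $M, N \in \D(A)$ put
\[ \Phi_A(M, N) = \Phi_{A/\K}(M, N) :=
\RHom_{A\en}(A, M \Lot_{\K} N) \in \D(A) , \]
so that $\Sq_{A/\K} M = \Phi_A(M, M)$. This bifunctor does not depend
on the DG algebra resolutions used to compute it
(\cite[Section 3]{AILN}, \cite{Ye}), and it is $A$-linear in each
variable. Homotopy limits and colimits, which occur in Section
\ref{sec.global}, are taken in derived $\infty$-categories
\cite[Section 7.1]{Lu}.

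\begin{dfn}[\cite{YZ4}]
A {\em rigid complex} over $A$ relative to $\K$ consists of a complex
$M \in \Dbf(A)$ of finite flat dimension over $\K$ and an isomorphism
$\rho : M \iso \Sq_{A/\K} M$. A morphism
$\phi : (M, \rho) \to (M', \rho')$ is {\em rigid} if
$\rho' \circ \phi = \Sq_{A/\K}(\phi) \circ \rho$.
\end{dfn}

A nonpositive DG ring $\Lambda$ is noetherian if $\HH^0 \Lambda$ is
noetherian and each $\HH^i \Lambda$ is finite over it. Any
$X \in \Df^-(\Lambda)$ then has a bounded above semi-free resolution
with finitely many generators in each degree. Hence
$\RHom_{\Lambda}(X, -)$ preserves $\Df^+(\Lambda)$. On bounded below
DG modules it commutes with localization, and with tensoring by a
complex of finite flat dimension over a ring mapping to $\Lambda$.
We call these isomorphisms {\em tensor evaluation}.

If $C$ is essentially of finite type over $\K$, then $C\en$ is
noetherian, and $M \Lot_{\K} N \in \Df^-(C\en)$ for
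$M, N \in \Dbf(C)$. So, when $N$ has finite flat dimension over $\K$,
the complex $\Phi_C(M, N)$ is in $\Df^+(C)$. Moreover
$\Phi_C(M, N)$ commutes with localization whenever $M \Lot_{\K} N$ is
bounded below. Neither fact is available for a general algebra $A$.
What remains true is collected in the next lemma.

\begin{lem} \label{lem.basic}
Let $N \in \Dbf(A)$ have finite flat dimension over $\K$.
\begin{enumerate}
\item For $X \in \Df^-(A)$ and $M \in \D^+(A)$ there is a functorial
isomorphism
\[ \RHom_A(X, \Phi_A(M, N)) \cong \Phi_A(\RHom_A(X, M), N) . \]
\item Let $P = \K[t_1, \dots, t_n] \to A$ be a $\K$-algebra
homomorphism. Then $N$ has finite flat dimension over $P$, and
$\Phi_{A/\K} \cong \Phi_{A/P}[-n]$.
\item Let $\fm \subset A$ be a maximal ideal, $L := A/\fm$ and
$k := \kappa(\fm \cap \K)$. Denote $k \Lot_{\K} -$ by a bar, and put
$V := \RHom_{\bar A}(L, \bar N)$. Then
\[ \Phi_A(L, N) \cong \Phi_{L/k}(L, V), \qquad
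\HH\, \Phi_A(L, N) \cong \HH(\Sq_{L/k} L) \otimes_L \HH(V) . \]
The morphism $\Phi_A(L, N) \to \Phi_{A_{\fm}}(L, N_{\fm})$ is an
isomorphism.
\item If $\K_{\fp}$ is Gorenstein of dimension $d$, with residue field
$k$, then $k \Lot_{\K} N \cong \RHom_{\K_{\fp}}(k, N_{\fp})[d]$ over
$k \Lot_{\K} A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By adjunction and tensor evaluation both sides are isomorphic to
$\RHom_{A\en}(X, M \Lot_{\K} N)$.

(2) The Koszul resolution of $P$ over $P\en$ has length $n$, and it
gives $\RHom_{P\en}(P, -) \cong (P \Lot_{P\en} -)[-n]$. Both
assertions follow, since
$P \Lot_{P\en} (M \Lot_{\K} N) \cong M \Lot_P N$.

(3) Adjunction along $A\en \to L \otimes_k \bar A \to L \otimes_k L$
gives
\[ \Phi_A(L, N) \cong
\RHom_{L \otimes_k \bar A}(L, L \otimes_k \bar N) \cong
\RHom_{L \otimes_k L} \bigl( L,
\RHom_{\bar A}(L, L \otimes_k \bar N) \bigr) . \]
The DG ring $\bar A$ is noetherian, and $L, \bar N \in \Dbf(\bar A)$.
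So the inner term is $L \otimes_k V$. The complex $V$ is a direct sum
of shifts of $L$, with finitely many summands below any given degree,
and $\Phi_{L/k}(L, -)$ preserves lower bounds. This gives the formula
for the cohomology. Finally, $V$ does not change when $A$ is replaced
by $A_{\fm}$.

(4) Apply tensor evaluation to
$\RHom_{\K_{\fp}}(k, \K_{\fp}) \cong k[-d]$.
\end{proof}

By part (2), a complex $R$ is rigid relative to $\K$ exactly when
$R[-n]$ is rigid relative to $P$. The replacement of $(\K, R)$ by
$(P, R[-n])$ will be called {\em enlarging the base}. It does not
affect conditions (a) and (b) of Theorem \ref{thm0.1}.

\section{Uniformly Essentially Finite Type Algebras}
\label{sec.ueft}

In this section we establish the elementary properties of UEFT
algebras, and construct their rigid dualizing complexes.

We say that a homomorphism $C \to B$ has {\em trivial fiber} at
$\fq \in \Spec B$ if $\kappa(\fc) \otimes_C B = \kappa(\fc)$, where
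$\fc := \fq \cap C$. This property is preserved by base change and by
localization, and it passes to $C' \to B$ for any factorization
$C \to C' \to B$. An epimorphism has trivial fibers at all primes.

\begin{lem} \label{lem.birat}
A faithfully flat homomorphism $C \to B$ of noetherian rings, with
trivial fibers at the minimal primes of $B$, is bijective.
\end{lem}

\begin{proof}
A minimal prime $\fc$ of $C$ lies under a minimal prime of $B$. Hence
$C/\fc \subset B / \fc B \subset \kappa(\fc)$, and faithful flatness
forces $C/\fc = B/\fc B$. Thus the $C$-module $B/C$ equals
$\fc (B/C)$. Since the product of the minimal primes is nilpotent,
$B/C = 0$.
\end{proof}

\begin{dfn}
For a finitely generated $\K$-subalgebra $C \subset A$, let $U(C)$ be
the set of $\fq \in \Spec A$ such that $C_{\fc} = A_{\fc}$. Here
$\fc := \fq \cap C$ and $A_{\fc} := C_{\fc} \otimes_C A$.
\end{dfn}

The set $U(C)$ is stable under generization, and it grows with $C$.
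If $\fq \in U(C)$ then $C_{\fc} = A_{\fc} = A_{\fq}$, and the fiber
at $\fq$ is trivial. Since a faithfully flat epimorphism is
bijective, {\em $A$ is UEFT if and only if $U(C) = \Spec A$ for some
$C$}. In this case every ideal of $A$ is extended from $C$, as one
checks locally. So a UEFT algebra is automatically noetherian, and
$\dim A \leq \dim C$. An essentially finite type algebra over a UEFT
algebra is again UEFT.

\begin{lem} \label{lem.U}
Let $\fq \in \Spec A$, and let $C \subset C'$ be finitely generated
subalgebras of $A$.
\begin{enumerate}
\item If $A_{\fq}$ is essentially of finite type over $\K$, then
$\fq \in U(C'')$ for some finitely generated subalgebra $C''$.
\item If $\Ass A \subset U(C)$ and $A_{\fq}$ is flat over $C$, then
$\fq \in U(C)$.
\item If $\fq \in U(C)$, then $C_f = C'_f$ for some
$f \in C \setminus \fq$.
\item $U(C) = U(C') \setminus W$ for a closed set $W \subset \Spec A$.
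\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $A_{\fq}$ is a localization of the algebra generated by
finitely many fractions $a_i / s_i$. Let $s \notin \fq$ annihilate
the kernel of $A \to A_{\fq}$. Put $C'' := \K[a_i, s_i, s]$ and
$\fc := \fq \cap C''$. Then $C''_{\fc} \to A_{\fc} \to A_{\fq}$ are
injections with surjective composite.

(2) By Lemma \ref{lem.birat} we have $C_{\fc} = A_{\fq}$, where
$\fc := \fq \cap C$. Suppose $A_{\fc} \to A_{\fq}$ has nonzero kernel.
Then there is $\fr \in \Ass A$ with $\fr \cap C \subset \fc$ and
$\fr \not\subset \fq$. Some prime contained in $\fq$ also lies over
$\fr \cap C$, and this contradicts $\fr \in U(C)$.

(3, 4) Since $C'$ is a finitely generated $C$-algebra, the equality
$C_{\fc} = C'_{\fc}$ implies $C_f = C'_f$ for some $f \notin \fc$.
This proves (3), and shows that the $C$-module $C'/C$ has closed
support. Take $W$ to be the preimage of this support.
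\end{proof}

\begin{prop} \label{prop.exist}
If conditions \textup{(a)} and \textup{(b)} of Theorem
\textup{\ref{thm0.1}} hold, then $A$ has a rigid dualizing complex.
\end{prop}

\begin{proof}
Choose $C$ with $U(C) = \Spec A$. After enlarging the base, $\K \to C$
is surjective. Put $R_C := \RHom_{\K}(C, \K)$ and
$R := A \otimes_C R_C$, and let $b$ be the flat dimension of $A$ over
$\K$.

For $\fq \in \Spec A$ and $\fp := \fq \cap \K$ we have
$C_{\fp} = A_{\fp} = A_{\fq}$. This is a quotient of the Gorenstein
ring $\K_{\fp}$, of projective dimension at most $b$. So
$R_{\fq} = \RHom_{\K_{\fp}}(A_{\fq}, \K_{\fp})$ is dualizing over
$A_{\fq}$, and over $\K_{\fp}$ it is isomorphic to a complex of free
modules in degrees $0, \dots, b$. Hence $R \in \Dbf(A)$, and $R$ has
finite flat dimension over $\K$. As $\dim A < \infty$, it is
dualizing \cite[Proposition V.8.2]{RD}.

The canonical morphisms
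\[ R \Lot_{\K} R \longleftarrow R \Lot_{\K} R_C \longrightarrow
\RHom_{\K}(C, R) \]
in $\D(A \Lot_{\K} C)$ are isomorphisms, as we see by localizing the
first factor at each $\fq$. Since $A \Lot_C A = A$, adjunction gives
\[ \Sq_{A/\K} R \cong \RHom_{A \Lot_{\K} C}(A, R \Lot_{\K} R) \cong
\RHom_{A \Lot_{\K} C} \bigl( A, \RHom_{\K}(C, R) \bigr) \cong R .
\qedhere \]
\end{proof}

The uniqueness argument of \cite{VdB} and \cite{YZ4} needs no
finiteness assumption. We recall it.

\begin{prop} \label{prop.unique}
Between two rigid dualizing complexes $(R, \rho)$ and $(R', \rho')$
over $A$ there is exactly one rigid isomorphism.
\end{prop}

\begin{proof}
By \cite[Theorem V.3.1]{RD} we have $R' \cong R \otimes_A Q$, where
$Q$ is locally a shifted invertible module. Lemma \ref{lem.basic}(1)
gives $\Sq R' \cong (\Sq R) \otimes_A Q^{\otimes 2}$. So
$Q \cong Q^{\otimes 2}$ and $Q \cong A$. Choose $\phi : R \iso R'$.
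Then $\rho' \phi = u \Sq(\phi) \rho$ for a unit $u \in A$. For a unit
$a$, the isomorphism $a \phi$ is rigid exactly when $a u = a^2$, that
is, when $a = u$.
\end{proof}

\section{Squares of Field Extensions}
\label{sec.fields}

We now turn to necessity, beginning with fields.

\begin{thm} \label{thm.field}
Let $L/k$ be a field extension that is not finitely generated. Then
$\HH(\Sq_{L/k} L)$ is either zero or infinite dimensional over $L$.
\end{thm}

The case of a separable algebraic extension of countable degree is
\cite[Proposition 7.1]{YZ2}. Our induction on the cardinality is of a
kind familiar from the cohomology of uncountable groups; cf.\
\cite{Ho}. We need a lemma first.

\begin{lem} \label{lem.limit}
Let $\lambda$ be a limit ordinal, and let
$(D_{\alpha})_{\alpha \leq \lambda}$ be an inverse system of complexes
with surjective transition maps, such that
$D_{\delta} = \varprojlim_{\alpha < \delta} D_{\alpha}$ for all limit
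ordinals $\delta \leq \lambda$. If $\HH^{i-1} D_{\alpha} = 0$ for all
$\alpha < \lambda$, then
$\HH^i D_{\lambda} \to \varprojlim_{\alpha < \lambda} \HH^i D_{\alpha}$
is bijective.
\end{lem}

\begin{proof}
Suppose an $i$-cocycle of $D_{\lambda}$ becomes a coboundary in every
$D_{\alpha}$, $\alpha < \lambda$. Two primitives in $D_{\alpha}$
differ by a coboundary, so every primitive in $D_{\alpha}$ lifts to a
primitive in $D_{\alpha + 1}$. Transfinite recursion gives a
primitive in $D_{\lambda}$. This proves injectivity. Given compatible
cohomology classes, choose compatible representing cocycles by
recursion. At a successor we correct a representative by a
coboundary. At a limit $\delta$, the limit cocycle represents the
prescribed class, by injectivity for $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.field}}]
If $t_1, \dots, t_n \in L$ are algebraically independent, then Lemma
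\ref{lem.basic}(2) gives
$\Sq_{L/k} L \cong (\Sq_{L/k(t_1, \dots, t_n)} L)[-n]$, which lives in
degrees $\geq n$. So the square is zero if the transcendence degree is
infinite. Otherwise we are reduced to an infinite algebraic
extension.

\medskip \noindent
Step 1. Put $M := L \otimes_k L$, and
$\partial_a := a \otimes 1 - 1 \otimes a$ for $a \in L$. Vector spaces
over $L$ are taken with respect to the second factor. For an
intermediate field $F$ let
$\mathcal{C}(F) := \Hom_k(F^{\otimes \bullet}, M)$ be the Hochschild
cochain complex, with cohomology $H^i(F)$. It represents
$\RHom_M(L \otimes_F L, M)$, so $\mathcal{C}(L) \cong \Sq_{L/k} L$.
For $F \subset F'$ we have
$\mathcal{C}(F') \cong
\RHom_{L \otimes_F L}(L \otimes_{F'} L, \mathcal{C}(F))$. Therefore:
\begin{enumerate}
\item[(i)] If $H^i(F) = 0$ for all $i < n$, then the same holds for
$F'$, and $H^n(F')$ is the subspace of $H^n(F)$ annihilated by all
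$\partial_a$, $a \in F'$.
\end{enumerate}
For a field $E$ with $F \subset E \subset L$, let $H^n(F)^E$ be the
subspace of classes represented by cocycles with values in
$E \otimes_k L$.
\begin{enumerate}
\item[(ii)] If $a \in L \setminus E$, then $\partial_a$ is injective
on $H^n(F)^E$.
\end{enumerate}
Indeed, choose an $E$-linear map $\pi : L \to L$ with $\pi(1) = 0$ and
$\pi(a) = 1$. Then $\pi \otimes 1$ is an $F$-bimodule endomorphism of
$M$, and $(\pi \otimes 1) \circ \partial_a$ is the identity on
$E \otimes_k L$.

\medskip \noindent
Step 2. Say that $F$ has level $0$ if $[F:k]$ is finite, and level
$n \geq 1$ if $[F:k] = \aleph_{n-1}$. We claim that if $F$ has level
$n$, then $H^i(F) = 0$ for $i \neq n$. For $n = 0$ this holds because
$M$ is free over the Frobenius algebra $F \otimes_k F$.

Suppose the claim holds for $n$, and let $F$ have level $n + 1$. Put
$\lambda := \omega_n$. Write $F = F_{\lambda}$ as the union of a
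strictly increasing continuous chain $(F_{\alpha})_{\alpha < \lambda}$
of fields of level $n$. By (i), $H^i(F) = 0$ for $i < n$. By Lemma
\ref{lem.limit}, applied to the complexes $\mathcal{C}(F_{\alpha})$,
we have $H^i(F) = 0$ for $i > n + 1$. The values of an $n$-cochain on
$F_0$ span a $k$-space of dimension less than $\aleph_n$. So each
element of $W := H^n(F_0)$ lies in $W^E$ for some field $E$ of level
$n$. Since $F \not\subset E$, (i) and (ii) give $H^n(F) = 0$. The
claim is proved.

If $[L:k] \geq \aleph_{\omega}$, then $L$ has subfields of all levels,
and its square is zero by (i).

\medskip \noindent
Step 3. It remains to consider $H^{n+1}(L)$ when $L$ has level $n+1$.
Take $F = L$ in Step 2. The spaces $W_{\alpha} := H^n(F_{\alpha})$
form a decreasing chain in $W$. Since $\lambda$ is regular, $W$ is
the union of the spaces $W^{\beta} := W^{F_{\beta}}$,
$\beta < \lambda$. By (i) and (ii),
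\begin{equation} \label{eqn.disjoint}
W^{\beta} \cap W_{\alpha} = 0 \quad \text{for } \alpha > \beta .
\end{equation}
Let $D_{\alpha}$ be the kernel of
$\mathcal{C}(F_{\alpha}) \to \mathcal{C}(F_0)$. For $\alpha < \lambda$
we have $\HH^n D_{\alpha} = 0$ and
$\HH^{n+1} D_{\alpha} = W / W_{\alpha}$. Lemma \ref{lem.limit} shows
that $W / W_{\delta} = \varprojlim_{\alpha < \delta} W / W_{\alpha}$
for limit ordinals $\delta < \lambda$, and that
\[ H^{n+1}(L) \cong \what W / W, \qquad
\what W := \varprojlim\nolimits_{\alpha < \lambda} W / W_{\alpha} . \]
If some $W_{\alpha}$ is zero, then $H^{n+1}(L) = 0$. Otherwise the
chain never stabilizes, because its intersection is zero.

In the latter case suppose that $\what W = W + V$, with
$\dim V = r < \infty$. We construct $v \in \what W$ by specifying its
images in the spaces $W / W_{\alpha}$ recursively, in $\lambda$
stages. At stage $\beta$ the earlier choices determine an element
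$v_{\alpha} \in W / W_{\alpha}$ with $\alpha < \lambda$; at limit
stages this uses the continuity just noted and the regularity of
$\lambda$. Lifting further, we may assume $\alpha > \beta$. Choose
$\gamma > \alpha$ with $\dim W_{\alpha} / W_{\gamma} > r$. By
(\ref{eqn.disjoint}), the image of $W^{\beta} + V$ in $W / W_{\gamma}$
meets $W_{\alpha} / W_{\gamma}$ in dimension at most $r$. So
$v_{\alpha}$ has a lift $v_{\gamma}$ outside this image, and we choose
one. The resulting element $v$ lies in no $W^{\beta} + V$, which is a
contradiction.
\end{proof}

\section{Finiteness of the Local Rings}
\label{sec.local}

In this section $(R, \rho)$ is a rigid complex over $A$ such that
$R_{\fm}$ is dualizing over $A_{\fm}$ for every maximal ideal $\fm$.
Then $\RHom_A(-, R)$ is a duality of $\Dbf(A)$. (If $\dim A$ is
infinite, the boundedness of the duals is a result of Gabber; see
\cite[3.1.5]{Co} or \cite[Section 1]{AIL}.) Applying Lemma
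\ref{lem.basic}(1) to $X := \RHom_A(N, R)$ and using $\rho$, we get a
functorial isomorphism
\begin{equation} \label{eqn.unit}
\Phi_A(N, R) \cong N, \qquad N \in \Dbf(A) .
\end{equation}

\begin{thm} \label{thm.local}
Let $\fq \in \Spec A$. Then $A_{\fq}$ is essentially of finite type
over $\K$, and $\K_{\fq \cap \K}$ is Gorenstein. For $N \in \Dbf(A)$
the canonical morphism
\[ \Phi_A(N, R)_{\fq} \to \Phi_{A_{\fq}}(N_{\fq}, R_{\fq}) \]
is an isomorphism.
\end{thm}

Two lemmas precede the proof. We write $P^{\mathrm{h}}$ for the
henselization of a local ring $P$.

\begin{lem} \label{lem.central}
Assume $\K \to A$ has trivial fiber at the maximal ideal $\fm$. Let
$P := \K_{\fm \cap \K}$, and let $\what A$ be the completion of
$A_{\fm}$, so that $\what P \to \what A$ is surjective.
\begin{enumerate}
\item $P$ is Gorenstein, and $\what A$ has projective dimension at
most $\sup R$ over $\what P$.
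\item For every prime $\fq \subset \fm$, the field $\kappa(\fq)$ is
finite over $\kappa(\fq \cap \K)$.
\item The kernel of $\what P \to \what A$ is generated by elements of
$P^{\mathrm{h}}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We use the notation of Lemma \ref{lem.basic}(3). Here
$L = k = \HH^0 \bar A$, so (\ref{eqn.unit}) gives
\begin{equation} \label{eqn.V}
k \cong \Phi_A(k, R) \cong \RHom_{\bar A}(k, \bar R) .
\end{equation}
It follows that $\inf \bar R = 0$, and that the evaluation morphism
$\Phi_A(k, R) \to \bar R$ is bijective on $\HH^0$.

Let $\what R := \what A \otimes_A R$. We have
$k \Lot_{\what P} \what A \cong \bar A$ and
$k \Lot_{\what P} \what R \cong \bar R$. The last complex is bounded,
so $\what R$ is perfect over $\what P$. For
$X := \RHom_{\what P}(\what R, \what P) \in \Dbf(\what A)$ we get
\[ \RHom_{\what A}(X, k) \cong
\RHom_{\bar A} \bigl( \Hom_k(\bar R, k), k \bigr) \cong
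\RHom_{\bar A}(k, \bar R) \cong k . \]
A minimal free resolution shows that $X \cong \what A$. Thus
$\what A$ is perfect over $\what P$, of projective dimension
$\sup \bar R \leq \sup R$, and
$\what R \cong \RHom_{\what P}(\what A, \what P)$. So
\begin{equation} \label{eqn.dual}
Y \Lot_{\what P} \what R \cong \RHom_{\what P}(\what A, Y)
\end{equation}
functorially in $Y \in \D(\what P)$. Since $\what R$ is dualizing,
$\RHom_{\what P}(k, \what P) \cong \RHom_{\what A}(k, \what R)$ is a
shift of $k$. Hence $P$ is Gorenstein.

\medskip \noindent
(2) Let $\eta \in \HH^0(A \Lot_{\K} R)$ be the image of $1$ under
\[ A \cong \Phi_A(A, R) \to A \Lot_{\K} R . \]
This class is central, namely
$(a \otimes 1) \eta = (1 \otimes a) \eta$ for all $a \in A$. By the
functoriality of (\ref{eqn.unit}) and the sentence after
(\ref{eqn.V}), its image in $\HH^0 \bar R$ is nonzero. By
(\ref{eqn.dual}) this says that its image
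\[ \what \eta \in \HH^0(\what A \Lot_{\what P} \what R) =
\Hom_{\what P}(\what A, \what A) = \what A \]
is a unit.

Choose a prime $\what \fq$ of $\what A$ over $\fq$. The image of
$\eta$ in $\Hom_{\what P}(\what A, \kappa(\what \fq))$ is nonzero.
Hence so is its image $\eta_{\fq}$ in
\[ \HH^0(\kappa(\fq) \Lot_{\K} R) =
\kappa(\fq) \otimes_{\ell} \HH^0(\ell \Lot_{\K} R), \qquad
\ell := \kappa(\fq \cap \K) . \]
Write $\eta_{\fq} = \sum u_i \otimes h_i$, with the $h_i$ linearly
independent over $\ell$. By centrality, the nonzero finite
dimensional space $\sum \ell u_i \subset \kappa(\fq)$ is stable under
multiplication by $A$. So the $\ell$-algebra generated by $A/\fq$ is
finite dimensional, and it equals $\kappa(\fq)$. (This is the
classical argument that separable algebras over a field are finite
dimensional.)

\medskip \noindent
(3) A free resolution of $A$ over $\K$ is the filtered union of its
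finite free subcomplexes. So there is a perfect complex $Q$ over $\K$,
with a morphism $Q \to A$, such that $\eta$ comes from
$\HH^0(Q \Lot_{\K} R)$. By (\ref{eqn.dual}), the automorphism
$\what \eta$ of $\what A$ factors through $\what P \otimes_{\K} Q$.
Thus $\what A$ is a direct summand of the completion of the finite
$P$-module $G := P \otimes_{\K} \HH^0 Q$.

Let $e \in \opn{End}(\what G)$ be the corresponding idempotent. The
residue class of $e$ modulo the maximal ideal of $P$ lifts to an
idempotent $e'$ in the finite $P^{\mathrm{h}}$-algebra
$\opn{End}(P^{\mathrm{h}} \otimes_P G)$. Being congruent modulo the
Jacobson radical, $e$ and $e'$ are conjugate in $\opn{End}(\what G)$.
So the $\what P$-module $\what A$ is the completion of a finite
$P^{\mathrm{h}}$-module, and its annihilator is extended from
$P^{\mathrm{h}}$.
\end{proof}

The next lemma is a variant of Zariski's Main Theorem.

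\begin{lem} \label{lem.zmt}
Let $P \to B$ be a local homomorphism of noetherian local rings, with
trivial fibers at the maximal ideal and at the minimal primes of $B$.
Assume the kernel of $\what P \to \what B$ is generated by elements of
$P^{\mathrm{h}}$. Then $B$ is a localization of a finite
$P$-subalgebra.
\end{lem}

\begin{proof}
Let $k$ be the common residue field. There is a local essentially
\'etale $P$-algebra $P'$, with residue field $k$, and an ideal
$J \subset P'$ that generates the kernel. Let $B'$ be the
localization of $B \otimes_P P'$ at the kernel of its map to $k$.
Then $\what{B'} = \what B$. So there is a homomorphism $P'/J \to B'$
that is bijective on completions, and hence faithfully flat. The
minimal primes of $B'$ lie over minimal primes of $B$. By Lemma
\ref{lem.birat} we get $P'/J = B'$.

The localization homomorphism $B \otimes_P P' \to B'$ is therefore
surjective. Its source is noetherian, so $B' = e (B \otimes_P P')$ for
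an idempotent $e$. Integral closure commutes with \'etale base change
\cite[Tag 03GE]{SP} and with localization. So $e \in B_1 \otimes_P P'$
for a finite $P$-subalgebra $B_1 \subset B$. The subring
$e (B_1 \otimes_P P')$ of $B'$ contains the image of $P'$, so it is
all of $B'$. Thus $B'$ is flat over $B_1$. As $B \to B'$ is
faithfully flat, $B$ is flat over $B_1$ too. By Lemma
\ref{lem.birat} again, $B$ is a local ring of $B_1$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.local}}]
The assertions for a maximal ideal $\fm$ imply those for all
$\fq \subset \fm$, since $\Phi$ commutes with localization over an
essentially finite type algebra. So we treat $\fm$.

Observe that if $\kappa(\fq)$ is finitely generated over
$\kappa(\fq \cap \K)$, then we can enlarge the base to make the fiber
at $\fq$ trivial. Just adjoin variables mapping to generators of
$\fq$, and to elements of $A$ that generate the field $\kappa(\fq)$.

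Let $L := A/\fm$ and $k := \kappa(\fm \cap \K)$. By (\ref{eqn.unit})
and Lemma \ref{lem.basic}(3), the space $\HH(\Sq_{L/k} L)$ is one
dimensional. So $L/k$ is finitely generated, by Theorem
\ref{thm.field}, and we may assume the fiber at $\fm$ is trivial.
Lemma \ref{lem.central}(2) allows a second enlargement, after which
the fibers at the minimal primes contained in $\fm$ are trivial as
well. Now apply Lemmas \ref{lem.central} and \ref{lem.zmt} over the
new base. They show that $A_{\fm}$ is essentially of finite type, and
that the base is Gorenstein at the prime under $\fm$. Both facts then
hold for the original base.

Let $Z(N)$ be the cone of
$\Phi_A(N, R)_{\fm} \to \Phi_{A_{\fm}}(N_{\fm}, R_{\fm})$. It has
finite cohomology modules over $A_{\fm}$, by (\ref{eqn.unit}) and what
was just proved. By Lemma \ref{lem.basic}(3) it vanishes for $N = L$.
If $\opn{Kos}$ is the Koszul complex on generators of $\fm$, it
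follows that
$\opn{Kos} \otimes_A Z(N) \cong Z(\opn{Kos} \otimes_A N) = 0$.
Nakayama's Lemma gives $Z(N) = 0$.
\end{proof}

\section{From Local to Uniform Finiteness}
\label{sec.global}

Here is the necessity half of Theorem \ref{thm0.1}.

\begin{thm} \label{thm.global}
If $A$ has a rigid dualizing complex $(R, \rho)$ relative to $\K$,
then conditions \textup{(a)} and \textup{(b)} of Theorem
\textup{\ref{thm0.1}} hold.
\end{thm}

The proof requires some preparation. We know that $\dim A < \infty$,
by \cite[Corollary V.7.2]{RD}. By Theorem \ref{thm.local} and Lemma
\ref{lem.U}(1), the sets $U(C)$ cover $\Spec A$. The difficulty is
that they are not known to be open.

For a finitely generated subalgebra $C \subset A$, let $I_C$ be the
homotopy fiber of $A \Lot_C A \to A$. For $N \in \Dbf(A)$ put
\[ T_C(N) := \RHom_{A\en}(I_C, N \Lot_{\K} R) , \]
with $A$ acting through $N$. Since
$A \Lot_C A = A\en \Lot_{C\en} C$, there is a triangle
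\begin{equation} \label{eqn.triangle}
\Phi_A(N, R) \to \Phi_C(N, R) \to T_C(N) \to .
\end{equation}
The complexes $T_C(N)$ form an inverse system with these properties.
\begin{enumerate}
\item[(T1)] They are uniformly bounded below, and their homotopy limit
is zero.
\item[(T2)] If $\fr \in U(C)$ then $T_C(N)_{\fr} = 0$.
\item[(T3)] If $C \subset C'$ and $\fq \in U(C)$, then
$T_{C'}(N) \to T_C(N)$ is an isomorphism after inverting some
$f \in C \setminus \fq$.
\end{enumerate}
Indeed, (T1) holds because $\sup I_C \leq 0$ and the homotopy colimit
of the $I_C$ is zero. If $\fr \in U(C)$ then
$\Phi_C(N, R)_{\fr} \cong \Phi_{A_{\fr}}(N_{\fr}, R_{\fr})$, so (T2)
follows from Theorem \ref{thm.local}. And (T3) follows from Lemma
\ref{lem.U}(3), since $\Phi_C$ and $\Phi_{C'}$ commute with
localization.

We need a converse to (T2) that involves only a bounded range of
degrees.

\begin{lem} \label{lem.detect}
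Assume $\K \to C$ is surjective and $\Ass A \subset U(C)$. Let $N$ be
a finite $A$-module, and let $\fr$ be in its support. If
$\inf T_C(N)_{\fr} \geq \dim A + 2$, then $\fr \in U(C)$.
\end{lem}

\begin{proof}
Write $t := T_C(-)_{\fr}$ and $e := \inf t(A/\fr)$. The functor $t$ is
triangulated and $A$-linear, so it kills the complexes that vanish at
$\fr$. Suppose $G$ is a finite module such that $G_{\fr}$ has finite
nonzero length. A prime filtration of $G$ shows that $\inf t(G) = e$.
By truncation, $\inf t(X) = e + \inf X_{\fr}$ for every
$X \in \Dbf(A)$ such that $\HH(X_{\fr})$ has finite nonzero length.
Take $X := \opn{Kos} \otimes_A N$, where $\opn{Kos}$ is the Koszul
complex on elements of $A$ that form a system of parameters of
$A_{\fr}$. Then $\inf X_{\fr} \leq 0$, so
\[ e \geq \inf t(X) \geq \inf t(N) - \dim A \geq 2 . \]

Let $L := \kappa(\fr)$, $\fp := \fr \cap \K$, $k := \kappa(\fp)$ and
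$d := \dim \K_{\fp}$. Denote $k \Lot_{\K} -$ by a bar. Adjunction
along $C\en \to \bar C$ and tensor evaluation give
\[ \Phi_C(A/\fr, R)_{\fr} \cong \Phi_C(L, R) \cong L \otimes_k Y,
\qquad Y := \RHom_{\bar C}(k, \bar R) . \]
The ring $\K_{\fp}$ is Gorenstein. So by Lemma \ref{lem.basic}(4),
\[ Y \cong \RHom_{C_{\fp}}(k, R_{\fp}[d]) \cong
\RHom_{A_{\fp}}(F, R_{\fp}[d]), \qquad F := k \Lot_C A . \]
By (\ref{eqn.unit}), (\ref{eqn.triangle}) and the inequality
$e \geq 2$, we have a morphism $L \to L \otimes_k Y$ that is bijective
on $\HH^i$ for $i \leq 1$. So $\HH^i Y = 0$ for $i < 0$ and for
$i = 1$, and $\HH^0 Y$ is one dimensional over $k$. The two actions
of $A$ on $L \otimes_k \HH^0 Y$ agree, because they agree on
$\HH^0 \Phi_A(A/\fr, R)$. Hence $L = k$, and
$\HH^0 Y \cong \kappa(\fr)$ as an $A$-module.

Put $R' := R_{\fr}[d]$. Lemma \ref{lem.basic}(3, 4) and Theorem
\ref{thm.local} give
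\[ \RHom_{A_{\fr}}(k, R') \cong \Phi_{A_{\fr}}(k, R_{\fr}) \cong k . \]
So the dualizing complex $R'$ has an injective resolution in degrees
$\leq 0$. Dualizing the triangle
$k \to Y_{\fr} \to \tau_{\geq 2} Y_{\fr} \to$ into $R'$, we get a
triangle
\[ \RHom_{A_{\fr}}(\tau_{\geq 2} Y_{\fr}, R') \to F_{\fr} \to k \to \]
whose first term lives in degrees $\leq -2$. Thus
$\Tor^C_1(k, A_{\fr}) = \HH^{-1} F_{\fr} = 0$. By the local flatness
criterion \cite[Theorem 22.3]{Ma}, $A_{\fr}$ is flat over $C$. Now
use Lemma \ref{lem.U}(2).
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.global}}]
Suppose $A$ is not UEFT. Among the closed subsets of $\Spec A$ that
lie in no $U(C)$, choose a minimal one $Z$. It is irreducible, say
with generic point $\fq$. Call a subset of $Z$ {\em small} if it is
not dense in $Z$. Every small set lies in some $U(C)$.

Fix $C_0$ such that $U(C_0)$ contains $\fq$ and $\Ass A$, and enlarge
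the base so that $\K \to C_0$ is surjective. From now on all
subalgebras contain $C_0$. The set $\Sigma := Z \setminus U(C_0)$ is
stable under specialization, and it is not small. Write
$T_C := T_C(A/\fq)$. By (T2), the cohomology of $T_C$ is supported in
$Z \setminus U(C)$.

\medskip \noindent
Step 1. Let $\{W_{\alpha}\}$ be the closures of the primes that are
minimal in $\Sigma$. They are small, and their union is $\Sigma$. We
claim that a small set $S$ meets only finitely many of them. Choose
$C$ with $S \subset U(C)$. By Lemma \ref{lem.U}(4) we have
$U(C_0) = U(C) \setminus W$ with $W$ closed. If $W_{\alpha}$ meets
$S$, its generic point lies in $U(C)$, and hence in $W \cap Z$. Since
$W \cap Z \subset \Sigma$, this point is one of the finitely many
generic points of $W \cap Z$.

\medskip \noindent
Step 2. By Lemma \ref{lem.detect}, $\Sigma$ is covered by the
supports of the modules $\HH^i T_{C_0}$ with $i \leq \dim A + 1$. Only
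finitely many of these are nonzero. So there is a least integer $j$
such that the support of $\HH^j T_{C_0}$ is not small. Put
$G_C := \HH^j T_C$ and $G := G_{C_0}$.

Let $i < j$. By (T3) the support of each $\HH^i T_C$ is small, so it
lies in $U(C')$ for some $C' \supset C$. By (T2) the map
$\HH^i T_{C'} \to \HH^i T_C$ is zero. Thus the system
$\{\HH^i T_C\}$ is pro-zero, and all its derived limits vanish. By
(T1) the spectral sequence with
$E_2^{s,i} = \varprojlim^s_C \HH^i T_C$ converges to zero. Its rows
$i < j$ vanish, and therefore
\begin{equation} \label{eqn.lim1}
\varprojlim\nolimits^1_C G_C = 0 .
\end{equation}

\medskip \noindent
Step 3. Every element of $G$ has small closed support, contained in
$\Sigma$. Given a small set $S$, there is a nonzero $g \in G$ whose
support misses $S$. Indeed, choose $C$ with $S \subset U(C)$. The map
$G_C \to G$ is nonzero, by (T3) and the choice of $j$, and any nonzero
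element of its image will do.

Now choose nonzero elements $g_1, g_2, \ldots \in G$, with supports
$S_1, S_2, \ldots$, such that $S_n$ misses the finitely many sets
$W_{\alpha}$ that meet $S_1 \cup \dots \cup S_{n-1}$. Each
$W_{\alpha}$ meets at most one $S_n$. So the $S_n$ are pairwise
disjoint, and by Step 1 a small set meets only finitely many of them.

Given $C$, choose $f \notin \fq$ such that $(G_C)_f \to G_f$ is
bijective. For almost all $n$ the set $S_n$ misses the zero locus of
$f$. For such $n$, and any $A$-module $H$, the map
$\Gamma_{S_n} H \to \Gamma_{S_n} H_f$ between the submodules of
elements supported in $S_n$ is bijective. Hence, for almost all $n$,
the element $g_n$ has a unique lift $g_{n,C} \in G_C$ supported in
$S_n$.

Embed $G_C$ in $\Pi_C := \prod_{\fr \in Z} (G_C)_{\fr}$. The sum
$\sum_{n \gg 0} g_{n,C}$ makes sense in $\Pi_C$, because the supports
are disjoint. Its class $\gamma_C \in \Pi_C / G_C$ does not depend on
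where the sum starts. By the uniqueness of the lifts, the classes
$\gamma_C$ are compatible. We have $\gamma_{C_0} \neq 0$, since
$\bigcup S_n$ is not small. On the other hand $\varprojlim \Pi_C = 0$
by (T2), so $\varprojlim (\Pi_C / G_C)$ embeds in $\varprojlim^1 G_C$.
This contradicts (\ref{eqn.lim1}), and proves (a).

\medskip \noindent
Step 4. Of condition (b), only the finiteness of the flat dimension
is left. Choose $C$ with $U(C) = \Spec A$, and enlarge the base so
that $\K \to C$ is surjective. Every $A_{\fm}$ is then a quotient of
$\K_{\fm \cap \K}$, and the fiber at $\fm$ is trivial. By Lemma
\ref{lem.central}(1) the flat dimension of $A$ over $\K$ is at most
$\sup R$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm0.2}}]
(1) This is a special case of Theorem \ref{thm0.1}.

For (2) and (3) it suffices, by Proposition \ref{prop.unique}, to show
that the complexes are dualizing and to give the induced rigid
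structures. The constructions follow \cite{YZ3}. Write $R := R_A$.

\medskip \noindent
(2) The complex $f^{\flat} R$ is dualizing
\cite[Proposition V.2.4]{RD}. Tensor evaluation, used twice, gives
$f^{\flat} R \Lot_{\K} f^{\flat} R \cong
\RHom_{A\en}(B\en, R \Lot_{\K} R)$. Hence
\[ \Sq_{B/\K} f^{\flat} R \cong \RHom_{A\en}(B, R \Lot_{\K} R) \cong
f^{\flat} \Sq_{A/\K} R \cong f^{\flat} R . \]

\medskip \noindent
(3) The ring $B \otimes_A B$ is a quotient of the UEFT algebra
$B \otimes_{\K} B$, so it is noetherian. The local rings of $B$ are
essentially smooth over $A$. So $B$ is flat over $A$, the module
$\Omega^1_{B/A}$ is finite projective, and the kernel of
$B \otimes_A B \to B$ is locally generated by a regular sequence.
Put $\omega := \Omega^n_{B/A}[n]$. The complex
$f^{\sharp} R = \omega \otimes_A R$ is dualizing at each prime of $B$
\cite[Theorem V.8.3]{RD}, and $\dim B < \infty$, so it is dualizing.

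If $U(C) = \Spec A$ then $\RHom_{A\en}(A, -) \cong \RHom_{C\en}(C, -)$,
so tensor evaluation holds for this functor. Together with the
fundamental local isomorphism \cite[Section III.7]{RD}, this gives
\[ \Sq_{B/\K}(B \otimes_A R) \cong
\RHom_{B \otimes_A B} \bigl( B,
(B \otimes_A B) \otimes_A \Sq_{A/\K} R \bigr) \cong
\omega^{-1} \otimes_A R . \]
Tensoring with $\omega^{\otimes 2}$ we obtain
$\Sq_{B/\K} f^{\sharp} R \cong f^{\sharp} R$.

\medskip \noindent
(4) Let $M$ be a nonzero rigid complex, let $\fm$ be a maximal ideal
in its support, and put $L := A/\fm$. The graded space
$E := \opn{Ext}_A(L, M)$ is nonzero, bounded below, and finite
dimensional in each degree. By Lemma \ref{lem.basic}(1, 3, 4),
\[ E \cong E \otimes_L \HH(\Sq_{L/k} L) \otimes_L E[d] , \]
where $k$ and $d$ are the residue field and the dimension of
$\K_{\fm \cap \K}$. Comparing Hilbert series shows that $E$ is one
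dimensional. So $M_{\fm}$ is dualizing \cite[Proposition V.3.4]{RD}.
In particular the support of $M$ is stable under generization. It is
also closed, so it is all of $\Spec A$.

By Theorem \ref{thm.local} the local rings of $A$ are essentially of
finite type. The dimension inequality \cite[Theorem 15.5]{Ma} bounds
$\dim A$ by $\dim \K$ plus the largest residual transcendence degree
at a minimal prime of $A$. So $\dim A < \infty$, and $M$ is
dualizing.
\end{proof}

\section{Noetherian Tensor Squares}
\label{sec.square}

In this section we restate the UEFT condition over an excellent base,
and give examples.

\begin{thm} \label{thm.square}
Suppose $\K$ is excellent. Then $A$ is UEFT over $\K$ if and only if
$A \otimes_{\K} A$ is noetherian.
\end{thm}

Epimorphisms of noetherian rings were studied by Ferrand
\cite{Fe1, Fe2}. The local part of the proof belongs to that circle
of ideas, and we claim no novelty for it.

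\begin{lem} \label{lem.epi}
Let $P \subset B$ be a local epimorphism of noetherian local domains,
with $P$ excellent. Then $\dim P = \dim B$. If $\what P$ is a domain,
then $P = B$.
\end{lem}

\begin{proof}
The fibers are trivial. So $P$ and $B$ have the same fraction field
$F$, and $\what B = \what P / J$ for an ideal $J$. We use induction on
$\dim B$, the case of dimension $0$ being clear.

Suppose $\dim B = 1$. Then $H := F/B$ is the first local cohomology
module of $B$. The map $B \otimes_P B \to B \otimes_P F$ is the
inclusion $B \to F$, and $F$ is flat over $P$. Therefore
\[ 0 = \Tor^P_1(B, H) = \Tor_1^{\what P}(\what B, H) =
(J/J^2) \otimes_{\what B} H . \]
The last module is the first local cohomology of $J/J^2$. So $J/J^2$
has finite length, and $J$ vanishes at the generic points of
$\Spec \what B$. Thus $\Spec \what P$ has a component of dimension
$1$. Since $\what P$ is equidimensional \cite[Theorem 31.7]{Ma}, we
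get $\dim P = 1$.

If $\dim B \geq 2$, choose a prime $\fr$ of height $1$ with
$\dim B/\fr = \dim B - 1$. Apply the induction hypothesis to
$B_{\fr}$ and $B/\fr$, and use that $P$ is catenary.

Finally, if $\what P$ is a domain, the equality of dimensions forces
$J = 0$. Then $P \to B$ is faithfully flat, and Lemma \ref{lem.birat}
applies.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm.square}}]
If $A$ is UEFT then so is $A \otimes_{\K} A$, and hence it is
noetherian.

Conversely, assume $A \otimes_{\K} A$ is noetherian. Its diagonal
ideal is generated by finitely many elements
$a_i \otimes 1 - 1 \otimes a_i$. So $C \to A$ is an epimorphism for
every subalgebra $C$ containing the $a_i$. We consider only finitely
generated subalgebras of this kind.

Let $\fq \in \Spec A$ and $P := C_{\fq \cap C}$. Let $B$ be the
localization of $A_{\fq} \otimes_P P^{\mathrm{h}}$ at the prime over
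the two maximal ideals. It has the same henselization as $A_{\fq}$, so
it is noetherian, with completion $\what{A_{\fq}}$. The homomorphism
$P^{\mathrm{h}} \to B$ is a local epimorphism. A quotient of
$P^{\mathrm{h}}$ by a prime is an excellent henselian domain, so its
completion is a domain \cite[18.7.6 and 18.9.2]{EGA}. By Lemma
\ref{lem.epi}, $P^{\mathrm{h}}$ surjects onto $B/\fr$ for every prime
$\fr$. So $B$ is finite over $P^{\mathrm{h}}$, and by Nakayama's Lemma
it is a quotient of $P^{\mathrm{h}}$. Lemma \ref{lem.zmt} now shows
that $A_{\fq}$ is essentially of finite type.

By noetherian induction it remains to find, for each $\fq$, a set
$U(C)$ that contains a nonempty open subset of $\Spec A/\fq$. Choose
$C$ such that $U(C)$ contains $\fq$ and $\Ass A$, and such that
$\fq = \fc A$, where $\fc := \fq \cap C$. The finite $A$-module
$\Tor_1^C(C/\fc, A)$ vanishes at $\fq$. Consider the primes
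$\fr \supset \fq$ at which it vanishes, and which lie over the normal
locus of $C/\fc$. They form a nonempty open subset of $\Spec A/\fq$.
For such $\fr$, the ring $(A/\fc A)_{\fr}$ is a local ring of $C/\fc$,
by Lemma \ref{lem.epi}. The local flatness criterion shows that
$A_{\fr}$ is flat over $C$. So $\fr \in U(C)$ by Lemma
\ref{lem.U}(2).
\end{proof}

\begin{rem}
Excellence is used only in this section. We make no claim about
Theorem \ref{thm.square} over other base rings.
\end{rem}

We conclude with three examples.

\begin{exa} \label{exa.elliptic}
Let $E$ be a complex elliptic curve with origin $p_0$, and let
$p_1, p_2, \ldots$ be $\mathbb{Z}$-linearly independent points of
$E$. Let $A_r$ be the coordinate ring of
$E \setminus \{p_0, \dots, p_r\}$, and $A := \bigcup_r A_r$. Then
$A_0 \to A$ is a flat epimorphism. So the Dedekind domain $A$ has a
rigid dualizing complex relative to $\mathbb{C}$.

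However no ring $A_f$, $f \neq 0$, is essentially of finite type.
Indeed, the independence of the points gives
$A^{\times} = \mathbb{C}^{\times}$, so the group
$A_f^{\times} / \mathbb{C}^{\times}$ is finitely generated. If $A_f$
were a localization of a finitely generated algebra, it would
therefore be finitely generated. This is impossible, since it
contains functions with poles at each $p_i$.
\end{exa}

\begin{exa}
Let $k$ be a field. Consider the $k$-algebras $k[[t]]$ and
$(k[t]_{(t)})^{\mathrm{h}}$, and the $\mathbb{Z}$-algebra of $p$-adic
integers. These are discrete valuation rings, so they have dualizing
complexes. Their fraction fields are not finitely generated. By
Theorem \ref{thm0.2}(4) none of them carries a nonzero rigid complex.
\end{exa}

\begin{exa} \label{exa.blowup}
This is an infinite affine blowup, in the sense of Artin, Small and
Zhang \cite{ASZ}. Choose complex numbers $a_1, b_1, a_2, b_2, \ldots$
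that are algebraically independent over $\mathbb{Q}$, and let
\[ A := \mathbb{C}[x, y, z_1, z_2, \ldots] \subset \mathbb{C}(x, y),
\qquad z_n := \frac{y - b_n}{x - a_n} . \]
Over each local ring of $\mathbb{C}[x]$, the algebra $A$ becomes a
polynomial ring in one variable. So all local rings of $A$ are
regular and essentially of finite type.

A nonzero polynomial $g \in \mathbb{C}[x, y]$ vanishes at only
finitely many of the points $(a_n, b_n)$, as a count of transcendence
degrees shows. Hence almost all $x - a_n$ are units in $A/gA$, and
this ring is essentially of finite type. Every nonzero ideal of $A$
contains such a $g$, so $A$ is noetherian.

For a finitely generated subalgebra $C$ and $n \gg 0$, the line
$x = a_n$ in $\Spec A$ maps to a single point of $\Spec C$. So $A$ is
not UEFT. Thus $A$ has no rigid dualizing complex, although it has a
dualizing complex, and each of its local rings has a rigid one.
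\end{exa}

\end{document}
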